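# Normal forms, linearizability and conjugacy in seed mutations of affine type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutating an acyclic seed of affine type once in every direction defines a birational map. We give a normal form for this map in all affine types, twisted ones included, and classify the maps up to birational conjugacy over $\mathbb C$. The map determines its type, except that $G_2^{(1)}$, $D_4^{(3)}$, $A_4^{(2)}$ are conjugate and so are $B_3^{(1)}$, $A_5^{(2)}$. None of the maps is conjugate to a linear map with conserved coefficients. Some iterate is, exactly when the rank is at least three and the type is not $C_N^{(1)}$. For the system of type $A_N^{(1)}$ studied by Nobe and Matsukidaira, the $k$-th iterate is linearizable in this sense if and only if $\gcd(k,N)>1$. We also prove the commutativity with the types $A_{2N}^{(2)}$ and $A_{2N+1}^{(2)}$ that they expected.

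## I. INTRODUCTION

A sequence of seed mutations [1] that restores the exchange matrix can be iterated, and so defines a discrete dynamical system. The basic example mutates an acyclic seed once in each direction. When the Cartan counterpart is affine, the resulting sequences satisfy linear recurrences. This was proved by Assem, Reutenauer and Smith [2] for types $A$ and $D$, and by Keller and Scherotzke [3] in general.

Nobe and Matsukidaira [4] studied the sequence of type $A_N^{(1)}$ and reduced it to a coefficient-free map. They found $N$ periodic Laurent polynomials, linearized the map non-autonomously, and constructed its general solution and invariant conics. Fordy and Hone [5] had obtained periodic quantities in type $A$, and Pallister [6] found them in types $D$ and $E$. Invariant functions and invariant curves in affine type are described in [7, 8]. The structures behind them appear in the work of Greenberg and Kaufman on cluster modular groups [9], of Reading and Stella on theta functions [10], and of Baur et al. on infinite friezes [11].

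These results give relations satisfied by the orbits. They do not say whether a change of variables makes the map itself linear, or when two types define the same dynamical system. A form of the second question closes [4]. On the basis of the rank 2 case [12], its authors expect type $A_N^{(1)}$ to commute with the types $A_{2N}^{(2)}$ and $A_{2N+1}^{(2)}$.

In this paper we answer both questions. An explicit substitution proves the expected commutativity (Theorem 1). A normal form extends the periodicity and the general solution of [4] to all affine types (Theorem 2). We use it to show that the non-autonomous coefficients of [4] cannot be avoided, and to determine exactly which iterates of that system are autonomously linearizable (Theorem 3). Finally we classify all the affine maps up to birational conjugacy (Theorem 4).

Section II fixes the notation. Section III treats commutativity, the normal form and the general solution. Section IV introduces birational invariants and applies them to linearization and conjugacy. Section V contains concluding remarks.

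## II. SEED MUTATIONS OF AFFINE TYPE

Let $B=(b_{ij})$ be an $n\times n$ skew-symmetrizable integer matrix with $b_{ij}\le 0$ for $i<j$. Assume that its Cartan counterpart $(2\delta_{ij}-|b_{ij}|)$ is indecomposable of affine type. With trivial coefficients, iteration of the mutations $\mu_1,\dots,\mu_n$ gives
$$
x_i^{t+1}x_i^t=1+\prod_{j<i}(x_j^{t+1})^{|b_{ji}|}\prod_{j>i}(x_j^{t})^{|b_{ji}|}. \tag{1}
$$
Let $\varphi$ be the automorphism $x_i^t\mapsto x_i^{t+1}$ of $\mathcal F=\mathbb C(x_1^0,\dots,x_n^0)$. Two field automorphisms are *conjugate* if some $\mathbb C$-isomorphism of the fields intertwines them.

Mutation at a sink replaces $\varphi$ by a conjugate. Hence the conjugacy class of $\varphi$ depends only on the Dynkin diagram when this is a tree. For a cycle it depends only on the numbers $p\ge q\ge1$ of arrows in the two directions, and we call the type $A^{(1)}_{p,q}$. The system of [4] has type $A^{(1)}_{N,1}$.

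We name the other diagrams as in Kac [13], so that the dual labels $d_i$ satisfy $2d_i=\sum_j|b_{ji}|d_j$. For example, they are $(1,\dots,1)$ in type $C_N^{(1)}$ and $(1,1,2,\dots,2)$ in type $A_{2N-1}^{(2)}$.

If a group acts on the quiver of $B$, then equating the variables in each orbit turns (1) into the system (1) of the *folded* diagram.

## III. DYNAMICS OF CLUSTER VARIABLES

### A. Periodicity

We recall standard facts about the recurrence
$$
f_{l+1}+f_{l-1}=\lambda_lf_l. \tag{2}
$$
Let $l\mapsto[k,l]$ be the solution with $[k,k]=0$ and $[k,k+1]=1$. For $l>k$ it is a polynomial in $\lambda_{k+1},\dots,\lambda_{l-1}$. For every solution $f$ we have
$$
f_l=[k,l]f_{k+1}-[k+1,l]f_k. \tag{3}
$$
Moreover,
$$
[k,l]=\lambda_{k+1}[k+1,l]-[k+2,l], \tag{4}
$$
$$
[k,l][k+1,l+1]=1+[k+1,l][k,l+1]. \tag{5}
$$

Suppose that $\lambda$ has period $p$. Put $u=[0,p]$, and let
$$
\Delta=[0,p+1]-[1,p]=\lambda_0u-[0,p-1]-[1,p]
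$$
be the trace of the monodromy. It is cyclically invariant, and $f_{l+p}+f_{l-p}=\Delta f_l$ for every solution. By Euler's rule, $\Delta$ is the sum over the matchings $M$ of the cycle $\mathbb Z/p$ of $(-1)^{|M|}$ times the product of the unmatched $\lambda_l$.

Write $\Delta=\nu+\nu^{-1}$ and assume that no $[l,l+p]$ vanishes. By (3), a solution with $f_{l+p}=\nu f_l$ satisfies
$$
f_{l+1}=\alpha_lf_l,\qquad \alpha_l=\frac{\nu+[l+1,l+p]}{[l,l+p]}. \tag{6}
$$
If the bar replaces $\nu$ by $\nu^{-1}$, then (2), (5) and (6) give
$$
\prod_{l=0}^{p-1}\alpha_l=\nu,\qquad \lambda_l=\alpha_l+\alpha_{l-1}^{-1},\qquad \alpha_0\bar\alpha_0=\frac{[1,p+1]}{[0,p]}. \tag{7}
$$

Now let $h\neq0$ be independent of $l$, and consider
$$
w_{l+N+1}w_l=w_{l+1}w_{l+N}+h. \tag{8}
$$
Let $\theta$ be the shift $w_l\mapsto w_{l+1}$. For $h=1$, the map of type $A^{(1)}_{N,1}$ is $\theta^{N+1}$. Subtracting two consecutive equations shows that $\lambda_l=(w_{l+1}+w_{l-1})/w_l$ has period $N$ [4, 5]. Writing $K=\Delta$ and $\mathbf w_l=(w_l,w_{l+N})$, we therefore have
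$$
w_{l+N}+w_{l-N}=Kw_l,\qquad \det(\mathbf w_k,\mathbf w_l)=h\,[k,l]. \tag{9}
$$

### B. Commutativity

For $N\ge2$, the system of type $A^{(2)}_{2N+1}$ is
$$
x_\pm^tx_\pm^{t+1}=1+x_1^t,\qquad x_j^tx_j^{t+1}=1+x_{j-1}^{t+1}x_{j+1}^t\quad(1\le j\le N), \tag{10}
$$
where $x_0^t:=x_+^tx_-^t$ and $x_{N+1}^t:=x_{N-1}^{t+1}$. For $N\ge1$, setting $x_+=x_-$ in (10) gives type $A^{(2)}_{2N}$. Let $\zeta=(1+\sqrt{-1})/\sqrt2$.

**Theorem 1.** *Let $w$ solve (8) with $h=1-r^2$, and put*
$$
x_\pm^t=\frac{\zeta w_t+\zeta^{-1}w_{t+N}}{1\pm(-1)^tr},\qquad
x_j^t=\frac{\zeta^2w_tw_{t+j}+2w_{t+N}w_{t+j}+\zeta^{-2}w_{t+N}w_{t+N+j}}{1-r^2}.
$$

1. *For $r=0$, this substitution conjugates $\theta$ to the map of type $A^{(2)}_{2N}$.*
2. *For an indeterminate $r$, it conjugates $(w_l,r)\mapsto(w_{l+1},-r)$ to the map of type $A^{(2)}_{2N+1}$.*

(Proof) Put $U_t=\zeta w_t+\zeta^{-1}w_{t+N}$ and
$$
Y(s,t)=h^{-1}\bigl(U_sU_t-\det(\mathbf w_s,\mathbf w_t)\bigr)
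=h^{-1}\bigl(\zeta^2w_sw_t+2w_{s+N}w_t+\zeta^{-2}w_{s+N}w_{t+N}\bigr).
$$
Then $x_j^t=Y(t,t+j)$ for $0\le j\le N$, and
$$
x_\pm^tx_\pm^{t+1}=U_tU_{t+1}/h=1+Y(t,t+1).
$$
As a bilinear form in $\mathbf w_s$ and $\mathbf w_t$, $Y$ has determinant $h^{-2}$. Hence (9) gives
$$
Y(s,t)Y(s+1,t+1)-Y(s+1,t)Y(s,t+1)=1.
$$
Using (8) twice, we also get
$$
Y(t,t+N+1)-Y(t+1,t+N)=\zeta^2+\zeta^{-2}=0.
$$
Thus (10) holds.

At $r=0$, $w_0=\dots=w_N=1$, every $w_l$ is positive. There $K>0$ and every $x^t$ has positive real part, so none of these functions is zero.

By (10), the field generated by the variables at $t=0$ contains all the $x^t$. It then contains $r=(x_-^0-x_+^0)/(x_-^0+x_+^0)$ and all the $U_t$. Since $U$ solves (2), it contains the $\lambda_t$ and $K$. Finally, (9) gives
$$
\zeta U_t+\zeta^{-1}U_{t-N}=Kw_t,
$$
so it contains all the $w_t$. The number of initial variables equals the transcendence degree of this field, so the substitution is birational. □

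**Corollary 1.** *In the coordinates $w$, the map of type $A^{(1)}_{N,1}$ is the $(N+1)$-th iterate of the map of type $A^{(2)}_{2N}$. In particular they commute. The map of type $A^{(2)}_{2N+1}$ commutes with $(w_l,r)\mapsto(w_{l+N+1},r)$, which on each level set $r\ne\pm1$ is the map of type $A^{(1)}_{N,1}$ after a rescaling of $w$.*

**Remark 1.** This is the commutativity expected in [4]. The parameter $r$ is needed because $A^{(2)}_{2N+1}$ has rank $N+2$. For $A_1^{(1)}$ and $A_2^{(2)}$, commutativity on a common conic is due to Nobe [12]. The array $Y$ is an $SL_2$-tiling in the sense of [2].

### C. Normal form

Let $K=\rho+\rho^{-1}$ be an indeterminate, and let the bar denote $\rho\mapsto\rho^{-1}$. Define polynomials $T_b$ by $T_b(K)=\rho^b+\rho^{-b}$.

An *arm* is a triple $(p,a,b)$ of positive integers. Fix arms $(p_i,a_i,b_i)$ and an integer $\delta$, and put $n=2+\sum(p_i-1)$. For each arm take a $p_i$-periodic sequence $\lambda_{i,l}$, with $u_i$ and $\Delta_i$ as in Sec. III A, subject to
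$$
\Delta_i=T_{b_i}(K). \tag{11}
$$
Each equation has degree one in $\lambda_{i,0}$, with coprime coefficients. So (11) defines a geometrically irreducible variety over $\mathbb C(K)$, with the purely transcendental function field
$$
\mathcal P=\mathbb C(K,\ \lambda_{i,l}:1\le l<p_i).
$$
The shift $\sigma:\lambda_{i,l}\mapsto\lambda_{i,l+1}$ acts on $\mathcal P$ with order $m=\operatorname{lcm}(p_i)$.

Let $\mathcal M$ be the function field over $\mathcal P$ of the conic
$$
X_0^2-KX_0X_1+X_1^2+\prod_iu_i^{a_i}=0. \tag{12}
$$
With $z=X_1-\rho^{-1}X_0$, this reads $z\bar z=-\prod u_i^{a_i}$, and $\mathcal M(\rho)=\mathcal P(\rho)(z)$. Define $\alpha_{i,l}$ by (6) with $\nu=\rho^{b_i}$, and set
$$
\psi|_{\mathcal P}=\sigma,\qquad\psi\rho=\rho,\qquad \psi z=\rho^{-\delta}\prod_i\alpha_{i,0}^{a_i}\;z. \tag{13}
$$
By (7), $\psi$ commutes with the bar, so it is an automorphism of $\mathcal M$. Also by (7), $\psi^m$ is trivial on $\mathcal P$ and
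$$
\psi^mz=\rho^ez,\qquad e=m\chi,\qquad \chi=\sum_i\frac{a_ib_i}{p_i}-\delta. \tag{14}
$$
An arm $(1,1,1)$ has $u=1$ and $\alpha=\rho$. Deleting it and lowering $\delta$ by one does not change $\psi$.

**Theorem 2.** *In every affine type, $\varphi$ is conjugate to the map $\psi$ with the following data. A single number $p$ stands for the arm $(p,1,1)$.*

| Type | Arms | $\delta$ | $\chi$ |
|---|---|---|---|
| $A^{(1)}_{p,q}$ | $p,\ q$ | 0 | $1/p+1/q$ |
| $D_N^{(1)}$, $N\ge4$ | $N-2,\ 2,\ 2$ | 1 | $1/(N-2)$ |
| $E_N^{(1)}$, $N=6,7,8$ | $2,\ 3,\ N-3$ | 1 | $1/6,\ 1/12,\ 1/30$ |
| $C_N^{(1)}$, $N\ge2$ | $(N,2,1)$ | 0 | $2/N$ |
| $D_{N+1}^{(2)}$, $N\ge2$ | $(N,1,2)$ | 0 | $2/N$ |
| $A_{2N}^{(2)}$, $N\ge1$ | $N$ | 0 | $1/N$ |
| $B_N^{(1)}$, $N\ge3$ | $N-1,\ (2,2,1)$ | 1 | $1/(N-1)$ |
| $A_{2N-1}^{(2)}$, $N\ge3$ | $N-1,\ (2,1,2)$ | 1 | $1/(N-1)$ |
| $F_4^{(1)}$ | $2,\ (3,2,1)$ | 1 | $1/6$ |
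| $E_6^{(2)}$ | $2,\ (3,1,2)$ | 1 | $1/6$ |
| $G_2^{(1)}$ | $(2,3,1)$ | 1 | $1/2$ |
| $D_4^{(3)}$ | $(2,1,3)$ | 1 | $1/2$ |

The proof uses the following published facts.

**(F1)** [14, 15]. Let $\mathbb X$ be the weighted projective line with weights $p_1,p_2,p_3\ge1$, where $\sum1/p_i>1$.

- Its line bundles $\mathcal O(\vec l)$ are indexed by the group $\mathbb L$ generated by $\vec x_1,\vec x_2,\vec x_3$, with $p_i\vec x_i=\vec c$.
- If $\vec l=\sum l_i\vec x_i+k\vec c$ with $0\le l_i<p_i$, then $\dim\operatorname{Hom}(\mathcal O,\mathcal O(\vec l))=\max(k+1,0)$.
- The Auslander–Reiten translation $\tau$ is the twist by $\vec\omega=\vec c-\sum\vec x_i$, and $\operatorname{Ext}^1(M,M')=\operatorname{Hom}(M',\tau M)^*$.
- The bundles $\mathcal O(l\vec x_i)$, $0\le l\le p_i$, form the canonical tilting bundle.
- The indecomposable vector bundles form a single component $\mathbb ZQ$, whose slices are tilting bundles. The line bundles lie at the extending vertices. For the weights $(p,q,1)$, $(N-2,2,2)$ and $(2,3,N-3)$, the quiver $Q$ has type $A^{(1)}_{p,q}$, $D_N^{(1)}$ and $E_N^{(1)}$, respectively.

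**(F2)** [16]. The cluster category of $Q$ has the same indecomposable objects as $\operatorname{coh}\mathbb X$, and its shift is $\tau$. Its extension spaces are $\operatorname{Ext}^1(M,M')\oplus\operatorname{Ext}^1(M',M)^*$. Tilting sheaves are cluster-tilting objects.

**(F3)** [17, 18]. The cluster character $M\mapsto X_M$ is multiplicative on direct sums. It sends rigid indecomposables to cluster variables and cluster-tilting objects to clusters. If the extension space of $M$ and $M'$ has dimension one, then $X_MX_{M'}=X_E+X_{E'}$, where $E,E'$ are the middle terms of the two non-split triangles. For Auslander–Reiten triangles this is the mesh relation $X_MX_{\tau M}=1+X_E$.

(Proof of Theorem 2) We begin with a criterion. Suppose that a field of transcendence degree $n$ is generated by elements $K,\lambda_{i,l},X_0,X_1$ satisfying (11) and (12), with all $u_i\ne0$. Then the field is $\mathcal M$. Indeed, eliminating the $\lambda_{i,0}$ leaves $n+1$ generators, and (12) is an irreducible relation among them.

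*Step 1. Type $A^{(2)}_{2N}$.* By Theorem 1 we may take $\varphi=\theta$ with $h=1$. Put $X_0=w_0$ and $X_1=w_N$. By (9),
$$
X_0^2-KX_0X_1+X_1^2=w_N^2-w_0w_{2N}=-u.
$$
By (3), the $\lambda_l$, $X_0$ and $X_1$ generate the field. The sequence $z_l=w_{l+N}-\rho^{-1}w_l$ satisfies $z_{l+N}=\rho z_l$. So (6) gives $\theta z=\alpha_0z$, as required.

*Step 2. Relations in the simply-laced types.* By the mesh relations, the characters of the objects of $\mathbb ZQ$ form the solution of (1). Write $X(\vec l)=X_{\mathcal O(\vec l)}$. Then $\varphi X(\vec l)=X(\vec l-\vec\omega)$.

Let $S_{i,l}=\mathcal O((l+1)\vec x_i)/\mathcal O(l\vec x_i)$, which depends only on $l$ modulo $p_i$. Put $\lambda_{i,l}=X_{S_{i,l}}$. The extension space of $\mathcal O(\vec l)$ and $S_{i,l_i}$ has dimension one. One middle term is $\mathcal O(\vec l+\vec x_i)$. The other is the kernel $\mathcal O(\vec l-\vec x_i)$ of the surjection $\mathcal O(\vec l)\to\tau S_{i,l_i}$. Hence
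$$
X(\vec l+\vec x_i)+X(\vec l-\vec x_i)=\lambda_{i,l_i}X(\vec l). \tag{15}
$$
It follows that $X(\vec l+\vec c)+X(\vec l-\vec c)=\Delta_iX(\vec l)$ for each $i$. So the three traces $\Delta_i$ are equal.

Since $2\vec c+\vec\omega=\sum(p_i-1)\vec x_i$, the extension space of $\mathcal O$ and $\mathcal O(2\vec c)$ also has dimension one. One middle term is $\mathcal O(\vec c)^{\oplus2}$. The other is $\tau^{-1}$ of the cokernel of $\mathcal O\to\tau\mathcal O(2\vec c)$. This is the direct sum over $i$ of the uniserial sheaves with composition factors $S_{i,1},\dots,S_{i,p_i-1}$. These sheaves are rigid or zero, and by the mesh relations and (5) their characters are the $u_i$. Thus
$$
X(0)X(2\vec c)=X(\vec c)^2+u_1u_2u_3. \tag{16}
$$
This gives (11) and (12), with $X_0=X(0)$, $X_1=X(\vec c)$ and the arms $p_1,p_2,p_3$. We take $\delta=1$.

*Step 3. Foldings.* We obtain the remaining types from a cyclic group $G$ of autoequivalences. There are two kinds.

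- For $C_N^{(1)}$, $B_N^{(1)}$, $F_4^{(1)}$, take the weights $(N,N,1)$, $(N-1,2,2)$, $(2,3,3)$ and exchange two points of equal weight. For $G_2^{(1)}$, take $(2,2,2)$ and permute the three points cyclically.
- For $D_{N+1}^{(2)}$, $A_{2N-1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$, take the weights $(N,2,2)$, $(2,2N-2,2)$, $(3,4,2)$, $(2,3,3)$. Put $s=p_3$ and twist by $\vec g=(p_2/s)\vec x_2-\vec x_3$, which has order $s$.

We check that these give the stated diagrams. For $(N,N,1)$, the canonical tilting bundle is a $G$-stable slice, and $G$ reflects it. In the other cases $Q$ is a tree, so $\mathbb ZQ$ has a height function that increases by one along each arrow. A finite group preserves it, and therefore stabilizes a bipartite slice. The action on the slice is faithful, because the slice is a basis of the Grothendieck group and $G$ moves the class of some line bundle.

When $Q$ has type $E$, and in the case of $G_2^{(1)}$, the order of $G$ determines the folding. In the case of $B_N^{(1)}$, the involution fixes $\mathcal O$ and hence a leaf, so it exchanges the two leaves of one fork.

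A twist fixes no line bundle, and hence no leaf of a diagram of type $D$. Its number of orbits is the dimension of the invariants in the rational Grothendieck group. The $S_{i,l}$ span the kernel of the rank, and the only relations say that $\sum_l[S_{i,l}]$ is independent of $i$. So this dimension is $p_1+p_2/s$. For $(N,2,2)$ we get $N+1$ orbits on $N+3$ vertices, so only the leaves move. For $(2,2N-2,2)$ we get $N+1$ orbits on $2N+1$ vertices, so the diagram is reversed. These foldings are $D^{(2)}_{N+1}$ and $A^{(2)}_{2N-1}$.

Now equate the initial variables in each orbit. Cluster variables are subtraction-free, so they remain defined and nonzero. By the mesh relations, $X(\vec l)$ becomes $G$-invariant.

For permutations, (15) shows that the permuted sequences $\lambda_i$ become equal. An orbit of $a$ arms thus becomes one arm $(p,a,1)$.

For twists, (15) shows that $\lambda_{3,l}$ becomes independent of $l$, and we now call it $K$. It also shows that $\lambda_2$ acquires the period $p_2'=p_2/s$. The sequence $X_j=X(j\vec x_3)$ satisfies $X_{j+1}+X_{j-1}=KX_j$. We have $p_1\vec x_1=s\vec x_3$ and $p_2'\vec x_2\equiv\vec x_3$ modulo $\vec g$. Hence $\Delta_1=T_s(K)$, and the trace of $\lambda_2$ over the shorter period is $K$. Let $u_2'=[0,p_2']$ for this sequence. The three-term recurrence with coefficient $K$ gives
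$$
X_0X_{2s}-X_s^2=u_3^2\,(X_0X_2-X_1^2),\qquad u_2=u_3u_2'.
$$
So (16) becomes $X_0X_2-X_1^2=u_1u_2'$. We obtain (11) and (12) for the arms $(p_1,1,s)$ and $(p_2',1,1)$, and we take $\delta=s-1$.

*Step 4. The map.* Put $\vec d=\vec x_3$ for twists and $\vec d=\vec c$ otherwise. From now on $p_i,b_i$ denote the data of the arms just found. The function $X$ is invariant under translation by $p_i\vec x_i-b_i\vec d$. By (3), every $X(l\vec x_i)$ is therefore a rational function of $K$, the $\lambda_{i,l}$, $X_0$ and $X_1$. The initial variables are Laurent polynomials in the canonical cluster, so these elements generate $\mathcal F$. The criterion gives $\mathcal F=\mathcal M$.

By (15), $\varphi$ fixes $K$ and acts on the $\lambda_{i,l}$ as $\sigma$. The function $z(\vec l)=X(\vec l+\vec d)-\rho^{-1}X(\vec l)$ satisfies $z(\vec l+\vec d)=\rho z(\vec l)$. So (6) and (15) give $z(\vec l+\vec x_i)=\alpha_{i,l_i}z(\vec l)$. Now $-\vec\omega=\vec x_1+\vec x_2+\vec x_3-\vec c$, which for twists equals $\vec x_1+\vec x_2-(s-1)\vec d$. This proves (13). Deleting arms $(1,1,1)$ where necessary gives the table. □

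**Remark 2.** The ingredients of Theorem 2 have precedents. Relations of the form (15) occur in [5, 6], and the equality of traces is the subject of [11]. Equation (16) is the exchange relation at the double edge of the seeds used in [7, 9]; see also [10] for the algebra attached to the tubes. Formula (13) is the counterpart, on functions, of the factorization of the reddening element into twists in [9, Theorem 4.14]. The number $\chi$ appears there too.

### D. General solution

From now on we identify $(\mathcal F,\varphi)$ with $(\mathcal M,\psi)$.

**Corollary 2.** *Every affine map $\varphi$ is the quotient of a monomial map by a birational involution. For $t\ge0$, its general solution is given by*
$$
\lambda_{i,l}^t=\alpha_{i,l+t}+\alpha_{i,l+t-1}^{-1},\qquad
z^t=\rho^{-\delta t}z\prod_i\prod_{l=0}^{t-1}\alpha_{i,l}^{a_i},
$$
$$
X_0^t=\frac{z^t-\bar z^t}{\rho-\rho^{-1}},\qquad X_1^t=\frac{\rho z^t-\rho^{-1}\bar z^t}{\rho-\rho^{-1}}.
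$$

(Proof) By (7), the $n$ elements $\rho$, $z$, $\alpha_{i,l}$ ($1\le l<p_i$) generate $\mathcal F(\rho)$, and $\alpha_{i,0}$ is a monomial in them. So (13) is a monomial map, and $\mathcal F$ is the fixed field of the bar. The formulas follow by iterating (13). □

## IV. BIRATIONAL CLASSIFICATION

### A. Invariants

We use two elementary facts about conics.

- By Tsen's theorem, a conic over the function field of a complex curve has a rational point. In particular, each element of $\mathbb C(K)^*$ has the form $\xi\bar\xi$ with $\xi\in\mathbb C(\rho)$.
- Let $L$ be a field with $K\in L$ and $\rho\notin L$. Norms from $L(\rho)(y)$ to $L(y)$ have even degree in $y$. So for $c\in L^*$, the conic $z\bar z=cy$ has no point over $L(y)$.

**Lemma 1.** *The field $\mathcal P$ consists of the elements of $\mathcal F$ with finite orbit. A conjugacy between two affine maps identifies their fields $\mathcal P$ and their conics. It preserves $n$, $m$ and $\chi$. It sends $K$ to $\pm K$, and to $K$ if $e=1$.*

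(Proof) Since $e>0$, the substitution $z\mapsto\rho^{ke}z$ with $k\ge1$ fixes no non-constant rational function of $z$. This proves the first claim. Hence $\mathcal P$, the order $m$, and the curve with function field $\mathcal F$ over $\mathcal P$ are intrinsic.

The automorphism $\varphi^m$ of this curve has the multipliers $\rho^{\pm e}$ at its fixed points, so $T_e(K)$ is intrinsic. The algebraic closure of $\mathbb C(T_e(K))$ in $\mathcal P$ is $\mathbb C(K)$, and it has degree $e$. So $e$ and $\chi$ are preserved.

The image of $K$ is then $\varepsilon\rho+\varepsilon^{-1}\rho^{-1}$ with $\varepsilon^e=1$. It lies in $\mathbb C(K)$ only if $\varepsilon=\pm1$. □

Let $h$ be an indeterminate fixed by $\sigma$, and let $k\ge1$. A *$k$-expansion* of $\mathcal P$ or $\mathcal P(h)$ is a $\mathbb C(K)$-embedding into a Laurent series field $R((\pi))$, where $R\supset\mathbb C(K)$, that turns $\sigma^k$ into $\pi\mapsto\varepsilon\pi$ for some root of unity $\varepsilon$. We call an arm *odd* if $a_i$ is odd.

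**Lemma 2.** *Suppose that $\gcd(k,p_i)=1$ for every odd arm. Then, for every $k$-expansion, the conic (12) has a point over $R((\pi))$.*

(Proof) On an odd arm, $\sigma^k$ permutes the $\lambda_{i,l}$ transitively. So they have the same order in $\pi$. If this order were negative, the monomial $\prod_l\lambda_{i,l}$ would dominate $\Delta_i$, contrary to (11). Hence they are power series, with a common constant term $c_i$ satisfying $T_{p_i}(c_i)=T_{b_i}(K)$.

Thus $c_i$ is algebraic over $\mathbb C(K)$ and transcendental over $\mathbb C$. The constant term of $u_i$ is a monic polynomial in $c_i$ with integer coefficients, so it is nonzero. Then $u_i$ equals this constant term times a square in $R((\pi))$.

The other arms contribute squares to (12). The conic is therefore isomorphic to one defined over a finite extension of $\mathbb C(K)$, and Tsen's theorem applies. □

**Lemma 3.** *For every $k$, there is a $k$-expansion of $\mathcal P(h)$ for which the conic $z\bar z=-h\prod u_i^{a_i}$ has no point over $R((\pi))$.*

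(Proof) Let $\nu^m=\rho$ and $R_0=\mathbb C(\nu+\nu^{-1})$. Then $K\in R_0$ and $\rho\notin R_0$. The values
$$
\lambda_{i,l}=\nu^{b_im/p_i}+\nu^{-b_im/p_i}
$$
define an $R_0$-point of the variety (11) that is fixed by $\sigma$. It is a smooth point, since $\partial\Delta_i/\partial\lambda_{i,0}=u_i$ does not vanish there.

Let $\varepsilon$ be a primitive $m$-th root of unity. Choose local parameters $y_j$ at this point with $\sigma y_j=\varepsilon^{k_j}y_j$ and $k_j\ge1$. Substitute $y_j=c_j\pi^{k_j}$ in Taylor series, where the $c_j$ are indeterminates. This gives a $1$-expansion, hence a $k$-expansion, with $R=R_0(c_1,\dots,c_{n-2})(h)$.

Up to a square, $\prod u_i^{a_i}$ is an element of $R_0^*$. The resulting conic over $R$ has no $R$-point, by the parity of the degree in $h$. Taking lowest-order terms shows that it has no $R((\pi))$-point. □

### B. Linearization

We call $\varphi^k$ *linearizable* if $\mathcal F=L(v_1,\dots,v_d)$, where $L\supset\mathbb C$ is a field of conserved quantities of $\varphi^k$, the $v_j$ are algebraically independent over $L$, and $\varphi^k$ preserves $V=\sum Lv_j$. Define
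$$
\Lambda:(K,X_0,X_1,y_1,\dots,y_{n-3})\mapsto(K,\ X_1,\ KX_1-X_0,\ y_1,\dots,y_{n-3}).
$$

**Theorem 3.** *Let $\varphi$ be an affine map and let $k\ge1$.*

1. *If $n\ge3$ and the type is not $C_N^{(1)}$, then $\varphi^m$ is conjugate to $\Lambda^e$.*
2. *If $\varphi^k$ is linearizable, then $\gcd(k,p_i)>1$ for some odd arm. In particular $\varphi$ is never linearizable, and no iterate is linearizable in rank 2 or in type $C_N^{(1)}$.*
3. *In the types $A^{(1)}_{N,1}$ and $A^{(2)}_{2N}$, the iterate $\varphi^k$ is linearizable if and only if $\gcd(k,N)>1$.*

(Proof) 1. The table provides an odd arm with $p_i\ge2$. By (4), we may replace the generator $\lambda_{i,1}$ of $\mathcal P$ by $u_i$. Thus $\mathcal P=L(u_i)$, where $L$ is purely transcendental of degree $n-3$ over $\mathbb C(K)$ and contains the other $u_j$.

Divide $X_0$ and $X_1$ by $u_i^{(a_i-1)/2}$. Then (12) has degree one in $u_i$, so $\mathcal F=L(X_0,X_1)$. Since $\Lambda z=\rho z$, the claim follows from (14).

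2. Let $L$ and $V$ be as in the definition. Then $L\subset\mathcal P$ by Lemma 1. Regard $v\in V$ as a rational function of $z$. Its images under the powers of $\varphi^{km}:z\mapsto\rho^{ke}z$ span a finite-dimensional space, so together they have finitely many poles. Hence $v$ is a Laurent polynomial in $z$.

Some $v$ involves $z^j$ with $j\ne0$. Then $\rho^{kej}$ is a root of the characteristic polynomial of $\varphi^{km}$ on $V$. So $K$ is algebraic over $L$, and therefore $K\in L$.

Let $\iota$ be the involution $z\mapsto-z$, which commutes with $\varphi$. For large $J$, let $P$ be the interpolation polynomial with $P(\rho^{kej})=(-1)^j$ for $|j|\le J$. Its coefficients are invariant under the bar, so they lie in $\mathbb C(K)\subset L$. On $V$ we have $\iota=P(\varphi^{km})$. Hence $V=V^+\oplus V^-$, where the eigenspaces $V^\pm$ of $\iota$ are stable under $\varphi^k$.

Adjoin an indeterminate $\eta$ fixed by $\varphi$, put $h=\eta^2$, and extend $\iota$ by $\eta\mapsto-\eta$. The fixed field of $\iota$ in $\mathcal F(\eta)$ is
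$$
\mathcal F'=\mathcal P(h)(\eta X_0,\eta X_1)=L(h)(V^+,\eta V^-).
$$
Indeed, both fields are fixed by $\iota$, and each generates $\mathcal F(\eta)$ together with $\eta$.

The first description shows that $\mathcal F'$ is the function field of the conic in Lemma 3. By the second, multiplication of $V^-$ by $\eta$ defines an isomorphism $\mathcal F(h)\to\mathcal F'$ that fixes $K$ and commutes with $\varphi^k$. It preserves $\mathcal P(h)$, which is the field of elements with finite orbit on both sides.

So the expansion of Lemma 3 pulls back to a $k$-expansion for which (12) has no point. Lemma 2 now gives the assertion.

3. Necessity follows from part 2. Suppose that $d=\gcd(k,N)\ge2$. Since $\varphi^k$ is a power of $\theta^d$, it suffices to linearize $\theta^d$. Consider the $N+1$ functions
$$
K,\qquad w_{jd}\quad(0\le j<2N/d),\qquad \lambda_{jd+l}\quad(0\le j<N/d,\ 2\le l<d).
$$
By (9), they determine all the $w_{jd}$, and then all the $[jd,jd+d]$. Equation (4) next determines $\lambda_{jd+1}$. Equation (3) determines $w_{jd+1}$, and then $w_{jd+l}$ for $l<d$.

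These functions therefore generate $\mathcal F$ and are algebraically independent. The map $\theta^d$ fixes $K$, permutes the listed $\lambda$'s, and acts on the listed $w$'s linearly over $\mathbb C(K)$. □

**Corollary 3.** *Two affine maps of the same rank $n\ge3$ have conjugate positive iterates if and only if both or neither have type $C_N^{(1)}$.*

**Remark 3.** Lemma 2 is in the spirit of the fixed-point method of [19], and the passage from $\mathcal F$ to $\mathcal F'$ adapts the twisting argument used for versal group actions [20].

### C. Conjugacy

**Theorem 4.** *Two affine maps are conjugate if and only if they have the same type, or both types belong to one of the sets*
$$
\{G_2^{(1)},\ D_4^{(3)},\ A_4^{(2)}\},\qquad\{B_3^{(1)},\ A_5^{(2)}\}.
$$

(Proof) We first construct the exceptional conjugacies. A substitution $z\mapsto\xi z$ with $\xi\in\mathcal P(\rho)^*$ is a linear change of $X_0,X_1$ over $\mathcal P$, so we may use it freely. The normal form of type $A_4^{(2)}$ is
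$$
\sigma u=\frac{K+2}{u},\qquad z\bar z=-u,\qquad\psi z=\alpha z,\qquad\alpha=\frac{1+\rho}{u}. \tag{17}
$$
Note that $\alpha^2=\rho\,\sigma(u)/u$.

*Type $G_2^{(1)}$.* Here $z\bar z=-u^3$ and $\psi z=\rho^{-1}\alpha^3z$. So $z'=z/u$ satisfies (17).

*Type $D_4^{(3)}$.* We have
$$
T_3(K)+2=(K-1)^2(K+2),\qquad 1+\rho^3=\rho(1+\rho)(K-1).
$$
Choose $\xi\in\mathbb C(\rho)$ with $\xi\bar\xi=K-1$. Then $u'=u/(K-1)$ and $z'=z/\xi$ satisfy (17).

*Type $B_3^{(1)}$.* The pair $u_1$, $z/u_2$ satisfies (17), and $y=u_2/u_1$ satisfies $\sigma y=1/y$.

*Type $A_5^{(2)}$.* On an arm $(2,1,2)$ we have $\lambda_0\lambda_1=K^2$. So we may write
$$
u_2=Ky,\qquad\sigma y=1/y,\qquad\alpha_{2,0}=\rho/y. \tag{18}
$$
Choose $\xi$ with $\xi\bar\xi=K$. Then $u'=u_1y$ and $z'=z/\xi$ satisfy (17). Thus the last two maps are both conjugate to the product of (17) with $y\mapsto1/y$.

Conversely, conjugate maps have the same $n=N+1$, $m$ and $\chi$, by Lemma 1.

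In type $A^{(1)}_{p,q}$ we have $\chi=n/(pq)\ge4/n$. This determines $\{p,q\}$, and it exceeds $\chi$ for every other type of rank $n$. In their stated ranges, the values $2/N$, $1/N$, $1/(N-1)$ and $1/(N-2)$ are distinct, except that $2/N=1/(N-2)$ for $N=4$. In that case $m$ is $4$ on one side and $2$ on the other. Comparing the exceptional types as well, we find that only four cases remain to be separated.

*(a) $C_N^{(1)}$ and $D_{N+1}^{(2)}$.* These are separated by Corollary 3.

*(b) $B_N^{(1)}$ and $A_{2N-1}^{(2)}$ with $N\ge4$, and (c) $E_6^{(1)}$ and $A_{12}^{(2)}$.* The first type of each pair has an arm with $p=2$ and $b=1$. Hence $K+2=g\,\sigma(g)$ for some $g\in\mathcal P$.

In the second type, $K=\Delta(\lambda_0,\dots,\lambda_{p-1})$ with $p=N-1\ge3$ or $p=6$. The field $\mathcal P$ is $\mathbb C(\lambda_0,\dots,\lambda_{p-1})$, with the variable $y$ of (18) adjoined in case (b).

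We claim that $\Delta\pm2$ is irreducible. It has degree one in each variable, so a factorization $f_1f_2$ would split the variables into two sets, and the leading terms would be the products over these sets. There is no term of total degree $p-1$, so neither factor has a term of degree one below its leading term. Choose adjacent variables $\lambda_l,\lambda_{l+1}$ in different sets. The product of all the other variables then has coefficient $0$ in $f_1f_2$. By Euler's rule its coefficient is $-1$, which proves the claim.

The order of vanishing along $\Delta\pm2=0$ is thus a $\sigma$-invariant valuation of $\mathcal P$. It takes the value one on $2\pm K$, and an even value on every $g\,\sigma(g)$. By Lemma 1, the two maps are not conjugate.

*(d) $F_4^{(1)}$ and $E_6^{(2)}$.* Here $e=1$, so a conjugacy fixes $K$. In type $F_4^{(1)}$ the only odd arm has $p=2$. By Lemma 2, the conic has a point for every $3$-expansion.

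In type $E_6^{(2)}$ we have $\mathcal P=\mathbb C(K,u_1,u_2,\lambda_{2,2})$. The map $\sigma^3$ sends $u_1$ to $(K+2)/u_1$ and fixes the other generators. Hence
$$
u_1=\sqrt{K+2}\;\frac{1+\pi}{1-\pi},\qquad R=\mathbb C(\sqrt{K+2},u_2,\lambda_{2,2})
$$
defines a $3$-expansion with $\varepsilon=-1$. Up to a square, the conic becomes $z\bar z=-\sqrt{K+2}\,u_2$. Since $\rho\notin R$, the parity of the degree in $u_2$ shows that it has no point over $R$, and hence none over $R((\pi))$. So the two maps are not conjugate. □

## V. CONCLUDING REMARKS

Every affine map is described by at most three periodic second-order recurrences and one conic. The conic decides whether some iterate can be made linear. Together with the action on the periodic quantities, it also separates all types apart from the two exceptional sets of Theorem 4. For the system of Nobe and Matsukidaira, this shows that non-autonomous coefficients are necessary for the map itself, and that they can be removed from exactly those iterates whose exponent has a common factor with $N$.

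All results concern trivial coefficients and the ground field $\mathbb C$. Theorem 1 uses an eighth root of unity and Section IV uses Tsen's theorem, so the classification over $\mathbb Q$ or $\mathbb R$ may be finer. For a general affine type, Theorem 3 gives a necessary condition and a sufficient condition for $\varphi^k$ to be linearizable. They do not always agree, and we have not determined the exact set of exponents in every type.
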